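\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Dt}{{\Delta t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Numerical conservative solutions of the variational wave equation]{Numerical conservative solutions of the nonlinear variational wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

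\begin{abstract}
We construct an explicit upwind scheme on a fixed uniform grid for the equation $u_{tt}-c(u)(c(u)u_x)_x=0$ and prove that, under the usual CFL condition, it converges to the conservative solution for all initial data of finite energy. The wave speed need not be monotone. For grid size $h$, the error is $O(h^{1/9})$ locally in $L^2$ and $O(h^{1/18})$ in $L^\infty$. These estimates hold through and beyond gradient blow-up, and they depend on the data only through the total energy.
\end{abstract}

\maketitle

\section{Introduction}
\noindent We study the Cauchy problem for the nonlinear variational wave (NVW) equation
\begin{equation}\label{eq:nvw}
u_{tt}-c(u)\big(c(u)u_x\big)_x=0,\qquad u|_{t=0}=u_0,\quad u_t|_{t=0}=u_1.
\end{equation}
Saxton \cite{Sa} introduced it to describe orientation waves in a nematic liquid crystal, and the Hunter--Saxton (HS) equation governs its weakly nonlinear, unidirectional waves \cite{HS}. Throughout, $c$ is smooth, $u_0$ is locally absolutely continuous, and
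\begin{equation}\label{eq:ass}
0<c_0\le c\le c_1,\qquad c',c''\in L^\infty(\R),\qquad u_0',u_1\in L^2(\R).
\end{equation}

The derivatives of a smooth solution may blow up in finite time \cite{GHZ}, and energy may concentrate on sets of measure zero. How the solution continues depends on what is done with this energy. If all of it is kept, one obtains the conservative solution. It was constructed by Bressan and Zheng \cite{BZ}, embedded in a semigroup by Holden and Raynaud \cite{HR}, and proved unique by Bressan, Chen, and Zhang \cite{BCZ}.

To compute this solution we treat the energy densities as unknowns. Put
\[
w=W(u)=\int_0^uc(s)\dd s,\qquad \sigma(w)=c(u),\qquad \kappa(w)=\frac{\sigma'(w)}4=\frac{c'(u)}{4c(u)},
\]
and let $R=u_t+c(u)u_x$, $S=u_t-c(u)u_x$, $\mu=R^2$, $\nu=S^2$. Smooth solutions of \eqref{eq:nvw} satisfy
\begin{equation}\label{eq:sys}
\begin{gathered}
2w_t=\sigma(R+S),\qquad 2w_x=R-S,\\
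R_t-(\sigma R)_x=S_t+(\sigma S)_x=-\kappa(\mu-2RS+\nu),\\
\mu_t-(\sigma\mu)_x=-\nu_t-(\sigma\nu)_x=2\kappa(\mu S-R\nu).
\end{gathered}
\end{equation}
Averaging over grid cells destroys the identities $\mu=R^2$ and $\nu=S^2$, but it respects
\begin{equation}\label{eq:relax}
R^2\le\mu,\qquad S^2\le\nu.
\end{equation}
The idea of building a scheme on such an inequality is due to Grunert, Nordli, and Solem \cite{GNS}, who used it for the HS equation. The system \eqref{eq:sys}--\eqref{eq:relax} is a form of the regularized NVW system of Grunert and Reigstad \cite{GR}. The following computation indicates why it should select the conservative solution.

\begin{example}[Passing a singularity]
For a smooth solution of \eqref{eq:sys} with $\mu>R^2$, the function $z=R+i\sqrt{\mu-R^2}$ satisfies $z_t-\sigma z_x=\kappa(z^2-\nu)$. Consider the model case $z'=z^2$, $z(0)=1+i\eps$. If $\eps=0$, the solution $1/(1-t)$ blows up at $t=1$. If $\eps>0$, the solution is global, and as $\eps\to0$ it tends to $1/(1-t)$ on both sides of $t=1$. Thus $R$ reaches $+\infty$ and returns from $-\infty$, which is the conservative continuation.
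\end{example}

\subsection{Numerical methods for the nonlinear variational wave equation}
Holden, Karlsen, and Risebro \cite{HKR} proved that a semi-discrete upwind scheme converges to a weak solution of \eqref{eq:nvw} when $c$ is increasing and $R,S$ are initially nonpositive and in $L^1\cap L^3$. These sign conditions rule out the formation of singularities. Holden and Raynaud \cite{HR} proposed a method for conservative solutions in characteristic coordinates and illustrated it by examples. Energy conserving discontinuous Galerkin methods were designed and tested in \cite{AK,YL}. To our knowledge, no scheme on a fixed grid in the $(t,x)$-plane has been shown to converge to the conservative solution past blow-up, and no error estimate past blow-up is known for any method.

More is known for the HS equation, whose piecewise linear solutions can be written down explicitly. The scheme in \cite{GNS} alternates exact evolution with projection onto a fixed grid. It is shown there to converge along a subsequence, and with order $1/2$ while the solution is Lipschitz continuous. Christiansen \cite{C} and Christiansen and Grunert \cite{CG} obtained rates that survive wave breaking, for methods which project only the initial data and then work in Lagrangian coordinates. Explicit solutions of this kind are not available for \eqref{eq:nvw}, where two families of waves exchange energy.

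In this paper we give an explicit upwind scheme for \eqref{eq:sys} with grid size $h$ and time step proportional to $h$. It conserves energy exactly and preserves \eqref{eq:relax}. Our main result, Theorem~\ref{thm:main}, states that under \eqref{eq:ass} alone
\[
\|u_h(t)-u(t)\|_{L^2(I)}+\|F_h(t)-F(t)\|_{L^1(I)}\le Ch^{1/9},\qquad \|u_h(t)-u(t)\|_{\infty}\le Ch^{1/18}
\]
for $0\le t\le T$ and all unit intervals $I$. Here $u$ is the conservative solution and $F$ is its cumulative energy. We do not claim that the exponents are optimal.

The scheme is defined at the start of Section~\ref{sec:num}. In Section~\ref{sec:apriori} we prove a priori bounds and derive two further balance laws, one of them for the momentum. In Section~\ref{sec:char} we introduce numerical characteristics and show that the energy cannot stay concentrated along them, except where $c'(u)$ is small. This turns the balance laws into approximate identities on characteristic triangles. In Section~\ref{sec:conv} we show that these identities determine the solution stably. Section~\ref{sec:ex} contains two examples.

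\section{Numerical conservative solutions of the nonlinear variational wave equation}\label{sec:num}
\noindent Let $R_0=u_1+c(u_0)u_0'$, $S_0=u_1-c(u_0)u_0'$, and $F_\infty=\int_\R(R_0^2+S_0^2)\dd x$. We use the grid $x_j=jh$, $t^n=n\Dt$, with cells $I_j=[x_{j-1/2},x_{j+1/2})$, and impose the CFL condition
\begin{equation}\label{eq:cfl}
\Dt=\lambda h\quad\text{with a fixed }\lambda\in\big(0,\tfrac1{2c_1}\big].
\end{equation}

\begin{definition}
The set $\D_h$ consists of all sequences $(w_{j+1/2},R_j,S_j,\mu_j,\nu_j)_{j\in\Z}$ such that, with $E_j=\mu_j+\nu_j$,
\[
2(w_{j+1/2}-w_{j-1/2})=h(R_j-S_j),\quad R_j^2\le\mu_j,\quad S_j^2\le\nu_j,\quad h\sum_jE_j=F_\infty .
\]
\end{definition}

We set $w^0_{j+1/2}=W(u_0(x_{j+1/2}))$ and let $R_j^0,S_j^0,\mu_j^0,\nu_j^0$ be the means of $R_0,S_0,R_0^2,S_0^2$ over $I_j$. This is an element of $\D_h$. From now on, a grid function without a time index is taken at level $n$. Let $\sigma_{j+1/2}=\sigma(w_{j+1/2})$ and
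\[
k_j=\frac{\sigma_{j+1/2}-\sigma_{j-1/2}}{4(w_{j+1/2}-w_{j-1/2})},
\]
with $k_j=\kappa(w_{j+1/2})$ if the denominator vanishes. As in \cite{HKR}, this choice gives the discrete chain rule
\begin{equation}\label{eq:chain}
\sigma_{j+1/2}-\sigma_{j-1/2}=2hk_j(R_j-S_j).
\end{equation}
Upwind transport to the left and to the right is given by
\begin{align*}
(\T_-f)_j&=(1-\lambda\sigma_{j-1/2})f_j+\lambda\sigma_{j+1/2}f_{j+1},\\
(\T_+f)_j&=(1-\lambda\sigma_{j+1/2})f_j+\lambda\sigma_{j-1/2}f_{j-1}.
\end{align*}

\begin{definition}[The scheme]\label{def:scheme}
Given an element of $\D_h$ at level $n$, set
\begin{gather*}
w^{n+1}_{j+1/2}=w_{j+1/2}+\tfrac12\Dt\,\sigma_{j+1/2}(R_{j+1}+S_j),\\
R^{n+1}_j=(\T_-R)_j-\Dt\,G_j,\qquad S^{n+1}_j=(\T_+S)_j-\Dt\,G_j,\\
\mu^{n+1}_j=(\T_-\mu)_j+\Dt\,H_j,\qquad \nu^{n+1}_j=(\T_+\nu)_j-\Dt\,H_j.
\end{gather*}
Here
\[
G_j=k_j(\mu_j-2R_jS_j+\nu_j)+4\Dt\,k_j^2(R_j-S_j)^2(R_j+S_j),
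\]
and $H_j$ is the number closest to $H_j^\circ=2k_j(\mu_jS_j-R_j\nu_j)$ that satisfies
\begin{equation}\label{eq:clip}
(R_j^{n+1})^2-(\T_-\mu)_j\le\Dt\,H_j\le(\T_+\nu)_j-(S^{n+1}_j)^2.
\end{equation}
\end{definition}

The last term of $G_j$ is there to make \eqref{eq:clip} solvable, see Lemma~\ref{lem:inv}.

\begin{definition}
The functions $R_h,S_h,E_h$ equal $R_j^n,S_j^n,E_j^n$ on $\{t^n\}\times I_j$, and $w_h(t^n,\cdot)$ is the piecewise linear interpolant of the values $w^n_{j+1/2}$. All four are linear in $t$ on $[t^n,t^{n+1}]$. The numerical solution is
\[
u_h=W^{-1}(w_h),\qquad F_h(t,x)=\int_{-\infty}^xE_h(t,y)\dd y.
\]
\end{definition}

Fix $T>0$. All constants, including those implicit in $\lesssim$ and $O(\cdot)$, depend only on $c$, $\lambda$, $T$, and an upper bound for $F_\infty$, and $h$ is assumed small in terms of these. We write $\|f\|_1=h\sum_j|f_j|$ for grid functions. The scheme is invariant under the reflection $x\mapsto-x$, which interchanges $(R,\mu)$ and $(S,\nu)$. Hence every statement below has a mirror image. Since $E_j\le F_\infty/h$, we have
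\begin{equation}\label{eq:G}
|G_j|\lesssim|k_j|E_j,\qquad G_j=k_j(\mu_j-2R_jS_j+\nu_j)+O(\sqrt hE_j).
\end{equation}

\subsection{A priori bounds of the numerical solutions}\label{sec:apriori}

\begin{lemma}\label{lem:inv}
The scheme is well defined and maps $\D_h$ into itself. Moreover,
\begin{equation}\label{eq:H}
|H_j-H_j^\circ|\lesssim hk_j^2E_j^2 .
\end{equation}
\end{lemma}

\begin{proof}
The two equalities in the definition of $\D_h$ are preserved for any choice of $G$ and $H$, and the two inequalities at level $n+1$ are \eqref{eq:clip}. We must show that \eqref{eq:clip} has a solution close to $H^\circ_j$.

Fix $j$ and omit it where possible. Let $\tau=2\Dt\,k$, so that $|\tau|\sqrt E\lesssim\sqrt h$, and put
\begin{gather*}
d=R-S,\qquad p=R+S,\qquad y=E-R^2-S^2\ge0,\qquad n_\pm=1\pm2\tau d,\\
\hat R=R-2\Dt\,G,\qquad \hat S=S-2\Dt\,G .
\end{gather*}
Note that $2\Dt\,G=\tau(d^2+y)+2\tau^2d^2p$. We have
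\[
R^{n+1}_j=\lambda\sigma_{j+1/2}R_{j+1}+\big(\tfrac12-\lambda\sigma_{j-1/2}\big)R_j+\frac{n_-}2\,\frac{\hat R}{n_-},
\]
which is a convex combination by \eqref{eq:cfl} and \eqref{eq:chain}. Jensen's inequality and the mirror image of this argument give
\[
(R^{n+1})^2-\T_-\mu\le\frac12\Big(\frac{\hat R^2}{n_-}-\mu\Big),\qquad \T_+\nu-(S^{n+1})^2\ge\frac12\Big(\nu-\frac{\hat S^2}{n_+}\Big).
\]
Therefore \eqref{eq:clip} holds whenever
\begin{equation}\label{eq:clip2}
\hat R^2/n_--\mu\le2\Dt\,H\le\nu-\hat S^2/n_+ .
\end{equation}
Since $n_-+n_+=2$, $\hat R-\hat S=d$, and $n_+\hat R+n_-\hat S=n_-n_+p-2\tau y$, we find for small $h$ that
\[
2\Big(\frac{\hat R^2}{n_-}+\frac{\hat S^2}{n_+}\Big)=d^2+\frac{(n_-n_+p-2\tau y)^2}{n_-n_+}\le d^2+p^2+2y=2(\mu+\nu).
\]
Here we used $n_-n_+\le1$ and $|\tau p|+\tau^2y\lesssim\sqrt h$. Thus \eqref{eq:clip2} is solvable. Finally, expansion in $\tau$ yields
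\[
n_-(\mu+2\Dt\,H^\circ)-\hat R^2=(\mu-R^2)(1+4\tau S)+O(\tau^2E^2)\ge-C\tau^2E^2 .
\]
So $H^\circ$ violates the first inequality in \eqref{eq:clip2} by at most $C\tau^2E^2$. The same holds for the second by symmetry, and \eqref{eq:H} follows.
\end{proof}

\begin{lemma}\label{lem:basic}
We have $E_j^{n+1}\ge\frac12E_j^n$. There is a constant $C_0$ with the following property. If $r\ge h$, $t,t'\ge0$, and $|t-t'|+|x-x'|\le r$, then
\[
|F_h(t',x')-F_h(t,x)|\le\M_r(t,x),\qquad|w_h(t',x')-w_h(t,x)|\lesssim\sqrt{r\M_r(t,x)},
\]
where $\M_r(t,x)=\int_{|y-x|\le C_0r}E_h(t,y)\dd y$.
\end{lemma}

\begin{proof}
Since $E^{n+1}=\T_-\mu+\T_+\nu$, at least half of the energy of a cell stays in place during a time step, and the rest is translated by $\pm h$. This gives the first claim. It also gives $F_h(t,y-Cr)\le F_h(s,y)\le F_h(t,y+Cr)$ for all $y$ whenever $|s-t|\le r+\Dt$. The bound for $F_h$ follows, and the energy in $[x-3r,x+3r]$ at such times $s$ is at most $\M_r(t,x)$ if $C_0$ is large. Hence $\partial_xw_h$ and $\partial_tw_h$ are $O(\sqrt{\M_r})$ in $L^2(x-r,x+r)$ at all times between $t$ and $t'$. The bound for $w_h$ follows by comparing $w_h$ with its mean over $(x-r,x+r)$.
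\end{proof}

The exchange of energy is controlled by an interaction functional of the type used by Glimm \cite{Gl} and Bony \cite{Bo}, and for exact solutions of \eqref{eq:nvw} in \cite{BZ}.

\begin{lemma}\label{lem:bony}
We have $\|H^n\|_1\lesssim1+\|\mu^n\nu^n\|_1^{1/2}$, and uniformly in $l\in\Z$,
\[
\sum_{t^n\le T}\Dt\,h\sum_j\mu_j^n\nu^n_{j-l}\lesssim1 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:H}, $|H_j|\lesssim E_j^{1/2}(\mu_j\nu_j)^{1/2}+E_j$, which gives the first bound. Let $P_l(\mu,\nu)=h^2\sum_{j-i\ge l}\mu_j\nu_i$. Transport moves the mass $\mu_j\nu_i$ to pairs for which $j-i$ is not larger, and a fraction at least $\lambda c_0$ of it to pairs for which $j-i$ is smaller. The sources change $P_l$ by at most $2F_\infty\Dt\|H\|_1$. Hence
\[
P_l(\mu^{n+1},\nu^{n+1})\le P_l(\mu,\nu)-c_0\Dt\,h\sum_j\mu_j\nu_{j-l}+2F_\infty\Dt\|H\|_1 .
\]
Sum over $n$ and use $0\le P_l\le F_\infty^2$. For $l=0$ the last term is absorbed by Young's inequality. This bounds $\sum\Dt\|H^n\|_1$, and the claim for all $l$ follows.
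\end{proof}

We shall examine the numerical solution on a length scale $\delta\gg h$. Set
\[
\delta=h^{4/9},\qquad\eta=h^{1/9}=\delta^{1/4}=h\delta^{-2},\qquad N=\lfloor\delta/h\rfloor,
\]
and
\[
m_j=h\sum_{|i-j|\le N+2}E_i,\qquad\vt_j=|k_j|m_j+\eta,\qquad\nu_j^*=\sum_{l\in\Z}2^{-|l|}\nu_{j-l}.
\]
For $t\in[t^n,t^{n+1})$ let $\zeta(t)=\eta(1+\|\mu\nu^*\|_1)$. This quantity is symmetric in $\mu$ and $\nu$, and by Lemma~\ref{lem:bony},
\begin{equation}\label{eq:zeta}
\int_0^T\zeta\dd t\lesssim\eta,\qquad\eta\|H^n\|_1\lesssim\zeta(t^n).
\end{equation}

Smooth solutions of \eqref{eq:sys} satisfy $w_t-\sigma w_x=\sigma S$, and this leads to useful balance laws for $R/\sqrt\sigma$ and $\mu/\sigma$. The discrete counterpart of $\partial_t-\sigma\partial_x$ is
\[
\LL\Theta_j=\frac{(1-q_j)\Theta_j^{n+1}+q_j\Theta^{n+1}_{j-1}-\Theta^n_j}{\Dt},\qquad q_j=\lambda\sigma_{j-1/2}.
\]
Applied to $w$, it produces error terms $R_{j+1}-R_j$ and $S_j-S_{j-1}$, which need not be small near a singularity. We remove them by a small correction of $w$. This can be viewed as a quantitative substitute for the div--curl argument in \cite{HKR}.

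\begin{lemma}\label{lem:corr}
There is a grid function $\hat w$ such that
\begin{gather}
|\hat w_j-w_{j+1/2}|\lesssim\sqrt{\delta m_j},\label{eq:c1}\\
|\hat w_i^{n+1}-\hat w_j^n|^2\lesssim h^2(\delta^{-1}+\nu_j^*)\quad\text{for }i=j-1,j,\label{eq:c2}\\
\LL\hat w_j=\sigma_{j-1/2}S_j+O(\vt_j).\label{eq:c3}
\end{gather}
\end{lemma}

\begin{proof}
Choose weights $\pi_l\ge0$, $l\in\Z$, which vanish unless $1\le l\le N$ and satisfy $\sum\pi_l=1$, $\pi_l\lesssim N^{-1}$, and $|\pi_{l+1}-\pi_l|\lesssim N^{-2}$. Let $\chi_l=\sum_{i\ge l}\pi_i$ and $r_j=q_j/(2-q_j)\le\frac13$. Define $\hat w=w'+w''$ by
\[
w'_j=w_{j+1/2}+\frac h2\sum_{l=1}^N\chi_lR_{j+l},\qquad w''_j=\frac h2\sum_{l=0}^N(-r_j)^{l+1}S_{j-l}.
\]
The Cauchy--Schwarz inequality gives \eqref{eq:c1}. Summation by parts gives
\begin{align*}
\frac{(w')^{n+1}_j-w'_j}{\Dt}&=\frac12\sigma_{j+1/2}S_j+\frac12\sum_l\pi_l\sigma_{j+l+1/2}R_{j+l+1}-\frac h2\sum_{l=1}^N\chi_lG_{j+l},\\
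\frac{w'_j-w'_{j-1}}h&=-\frac12S_j+\frac12\sum_l\pi_lR_{j+l}.
\end{align*}
The sums with weights $\pi_l$ are $O(\delta^{-1/2})$, and $|S^{n+1}_i|\lesssim|S_i|+|S_{i-1}|+1$. Hence the increments in \eqref{eq:c2} are bounded by $Ch(\delta^{-1/2}+\sum_{l\ge0}3^{-l}|S_{j-l}|)$, which proves \eqref{eq:c2}.

For \eqref{eq:c3}, fix $j$ and $n$ and write $\sigma=\sigma_{j-1/2}$, $q=q_j$, $r=r_j$, and $\nabla f_i=f_i-f_{i-1}$. For $1\le l\le N+2$, the values of $w^n$ and $w^{n+1}$ at the nodes within distance $lh$ of $x_j$ differ by $O(\sqrt{lhm_j})$. The corresponding values of $\sigma$ therefore differ by
\begin{equation}\label{eq:osc}
O\big((|k_j|+\sqrt\delta)\sqrt{lhm_j}\big).
\end{equation}
For $|i-j|\le N+2$ we have $|S_i|\le\sqrt{m_j/h}$, and the sum of $h|G_i|$ over these $i$ is $O(\vt_j)$. It follows that
\begin{equation}\label{eq:Sn}
S^{n+1}_{j-l}=(1-q\nabla)S_{j-l}+O\big((l+1)\vt_j\big),\qquad0\le l\le N+1 .
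\end{equation}

Now $\LL w'_j$ is the above difference quotient in time, minus $\sigma$ times the difference quotient in space at level $n+1$. Since $\sum\pi_l|R_{j+l+1}|\lesssim\sqrt{m_j/\delta}$, all speeds in it can be replaced by $\sigma$ at a cost $O(\vt_j)$, by \eqref{eq:osc}. Another summation by parts shows that $\sum\pi_lR_{j+l+1}$ and $\sum\pi_lR^{n+1}_{j+l}$ both differ from $\sum\pi_lR_{j+l}$ by $O(N^{-1}\delta^{-1/2})=O(\eta)$. With \eqref{eq:Sn} we obtain
\[
\LL w'_j=\tfrac12\sigma(S_j+S_j^{n+1})+O(\vt_j)=\sigma S_j-\tfrac12\sigma q\nabla S_j+O(\vt_j).
\]
In $\LL w''_j$ we may replace $r^{n+1}_j$ and $r^{n+1}_{j-1}$ by $r$ at a cost $O(\vt_j)$, again by \eqref{eq:osc}. Then \eqref{eq:Sn} gives
\[
\LL w''_j=\frac1{2\lambda}\sum_{l=0}^N(-r)^{l+1}\big((1-q\nabla)^2-1\big)S_{j-l}+O(\vt_j).
\]
Since $((1-q\nabla)^2-1)S_i=-q(2-q)(\nabla S_i+r\nabla S_{i-1})$, the sum telescopes. The first term on the right equals $\frac12\sigma q\nabla S_j+O(3^{-N}h^{-1/2})$, and \eqref{eq:c3} follows.
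\end{proof}

\begin{lemma}\label{lem:laws}
Let $(f,\alpha)$ be $(R,\frac12)$ or $(\mu,1)$, and let $\Theta=\sigma(\hat w)^{-\alpha}$. Then $\rho=f\Theta$ satisfies
\begin{equation}\label{eq:law}
\rho_j^{n+1}=\rho_j+\lambda(A_{j+1}-A_j)+\Dt\,B_j
\end{equation}
with $A_j=\sigma_{j-1/2}\Theta^{n+1}_{j-1}f_j$ and
\[
B_j=\begin{cases}-k_j\sigma_j^{-1/2}E_j+O(e_j),&f=R,\\-2k_j\sigma_j^{-1}(\mu_jS_j+R_j\nu_j)+O(e_j),&f=\mu.\end{cases}
\]
Here $\sigma_j=\sigma(w_h(t^n,x_j))$ and $e_j=\vt_j(1+E_j)+\eta(1+\mu_j)\nu_j^*$.
\end{lemma}

\begin{proof}
Multiplying the scheme by $\Theta_j^{n+1}$ gives \eqref{eq:law} with $B=R\,\LL\Theta-\Theta^{n+1}G$ and $B=\mu\,\LL\Theta+\Theta^{n+1}H$, respectively. By Taylor's formula and Lemma~\ref{lem:corr},
\[
\Theta^{n+1}_j=\sigma_j^{-\alpha}+O(\sqrt\delta),\qquad\LL\Theta_j=-4\alpha k_j\sigma_j^{-\alpha}S_j+O(\vt_j+\eta\nu_j^*).
\]
Insert these and use \eqref{eq:G}, together with $|R_j|\le1+\mu_j$, $|H_j^\circ|\lesssim E_j+\mu_j\nu_j$, and $|H_j-H_j^\circ|\lesssim\vt_jE_j$.
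\end{proof}

\subsection{Numerical characteristics}\label{sec:char}
Fix an even, nonnegative $\omega\in C_c^\infty(-1,1)$ with integral one, and let $\omega_\delta=\delta^{-1}\omega(\cdot/\delta)$. For a grid function $f$ define
\[
[f](t,x)=\sum_jf_j^n\int_{I_j}\omega_\delta(x-y)\dd y,\qquad t^n\le t<t^{n+1}.
\]
Let $\tilde f$ be the function that equals $[f]$ at every $t^n$ and is linear in $t$ in between. We also put
\begin{gather*}
\tilde w=\omega_\delta*w_h,\qquad\tilde c=\sigma(\tilde w),\qquad\tilde\kappa=\kappa(\tilde w),\qquad m(t,x)=\int_{x-3\delta}^{x+3\delta}E_h(t,y)\dd y,\\
\xi=(|\tilde\kappa|+\sqrt\delta)\sqrt{\delta m},\qquad\vt=|\tilde\kappa|m+\zeta .
\end{gather*}
Then $2\tilde w_x=\tilde R-\tilde S$, and $\tilde R^2\le\tilde\mu$, $\tilde S^2\le\tilde\nu$ by Jensen's inequality. If $t\in[t^n,t^{n+1})$ and $|x_j-x|\le\delta+2h$, then $m_j\le2m$ by Lemma~\ref{lem:basic}, and both $w_{j\pm1/2}$ and $\hat w_j$ equal $\tilde w+O(\sqrt{\delta m})$. Hence, for such $j$,
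\begin{equation}\label{eq:xi}
\sigma_{j\pm1/2}=\tilde c+O(\xi),\qquad\Theta_j=\tilde c^{-\alpha}+O(\xi).
\end{equation}
Since $[E]\lesssim m/\delta$, we also have
\begin{equation}\label{eq:xi2}
\xi\lesssim\sqrt\delta,\qquad\xi[E]^{1/2}+\xi^2[E]\lesssim\vt .
\end{equation}

Suppose that $\rho$ satisfies a law of the form \eqref{eq:law}. Let $\A$ be the convolution of $\omega_\delta$ with the piecewise linear function that equals $A_j$ at $x_{j-1/2}$. Then $\tilde\rho_t=\A_x+[B]$, and $|\omega_\delta'|\lesssim\delta^{-2}$ implies
\begin{equation}\label{eq:moll}
|\A-[A]|+|\tilde\rho-[\rho]|\lesssim\eta\,h\sum_{|x_j-x|\le\delta+2h}|A_j|+h[|B|].
\end{equation}
This applies to $\rho=R$, to $\rho=\mu$, and to the two products in Lemma~\ref{lem:laws}. In all four cases $|A_j|\lesssim1+E_j$ and $|B_j|\lesssim1+E_j+(1+\mu_j)\nu_j^*$, so the right-hand side of \eqref{eq:moll} is $O(\zeta)$.

Write $\sigma^\pm_j=\sigma_{j\pm1/2}$ and define the energy-weighted (Favre-averaged) speeds
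\[
s_-=\frac{[\sigma^-\mu]+\tilde c}{[\mu]+1},\qquad s_+=\frac{[\sigma^+\nu]+\tilde c}{[\nu]+1}.
\]
They take values in $[c_0,c_1]$, are Lipschitz continuous in $x$ for fixed $h$, and satisfy
\begin{equation}\label{eq:favre}
s_\pm=\tilde c+O(\xi),\qquad[\sigma^-\mu]-s_-[\mu]=s_--\tilde c .
\end{equation}
We call the solutions of $\gamma'=\pm s_\pm(t,\gamma)$ \emph{numerical characteristics}, and we write $D_\pm=\partial_t\pm s_\pm\partial_x$.

\begin{lemma}\label{lem:moll}
There are functions $\eps_\pm$ with $\|\eps_\pm(t)\|_2+\|\eps_\pm(t)\|_\infty\lesssim\zeta(t)$ such that
\begin{gather}
\tilde R_t=\big(\tilde c\tilde R+O(\vt)\big)_x-[G],\quad D_+\tilde w=\tilde c\tilde R+O(\vt),\quad D_-\tilde w=\tilde c\tilde S+O(\vt),\label{eq:m1}\\
\tilde\mu_t=(s_-\tilde\mu+\eps_-)_x+[H],\qquad\tilde\nu_t=-(s_+\tilde\nu+\eps_+)_x-[H].\label{eq:m2}
\end{gather}
For every nonincreasing Lipschitz function $\gamma$ and every $z\in\R$,
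\begin{equation}\label{eq:m3}
\int_0^T\tilde\nu(t,\gamma(t))\dd t\lesssim1,\qquad\int_0^T\!\!\int_\R\tilde\mu(t,x)\tilde\nu(t,x+z)\dd x\dd t\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:xi}--\eqref{eq:moll}, the flux of $\tilde R$ is $\A=\tilde c\tilde R+O(\vt)$. The sum of this flux and its mirror image is $2\tilde w_t$, so
\begin{equation}\label{eq:wt}
2\tilde w_t=\tilde c(\tilde R+\tilde S)+O(\vt).
\end{equation}
Together with \eqref{eq:favre} and \eqref{eq:xi2} this gives \eqref{eq:m1}. By \eqref{eq:moll} and \eqref{eq:favre}, \eqref{eq:m2} holds with $|\eps_\pm|\lesssim\eta m+\sqrt{\delta m}+h[|H|]$. The bounds for $\eps_\pm$ follow from $\int m\dd x\lesssim\delta$ and \eqref{eq:zeta}.

By \eqref{eq:m2},
\[
\frac{\mathrm d}{\mathrm dt}\int_{-\infty}^{\gamma(t)}\tilde\nu\dd x\le-c_0\tilde\nu(t,\gamma(t))+C\zeta(t)/\eta,
\]
which gives the first bound in \eqref{eq:m3}. In the second we may replace $\tilde\mu,\tilde\nu$ by $[\mu],[\nu]$, by \eqref{eq:moll}. The inner integral is then a convex combination of the sums $h\sum_j\mu_j\nu_{j-l}$, with weights independent of $n$, and Lemma~\ref{lem:bony} applies.
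\end{proof}

The error $\vt$ is of order one where energy concentrates and $c'(u)\neq0$. The next lemma, which is the central estimate, shows that this lasts only a short time. It is a quantitative, discrete counterpart of \cite[Theorem 3(iii)]{BZ}.

\begin{lemma}[Non-concentration]\label{lem:nc}
For every numerical characteristic $\gamma$,
\[
\int_0^T\vt(t,\gamma(t))\dd t\lesssim\eta .
\]
Moreover, $\sum_{t^n\le T}\Dt\,h\sum_j\vt_j^nE_j^n\lesssim\eta$.
\end{lemma}

\begin{proof}
Let $\ell=\Lambda\delta$, where $\Lambda\ge4$ will be fixed below. Until then, all constants are independent of $\Lambda$. Define
\[
\phi(z)=\Big(\frac\ell{\ell+|z|}\Big)^{1/4},\qquad\Phi(k,z)=\operatorname{sgn}(k)\Big(\phi(z)-\frac{\ell^{1/4}}{|k|}\Big)_+,
\]
with $\Phi(0,z)=0$, and
\[
\Psi(t,x)=-\int_\R\tilde R(t,x+z)\,\Phi(\tilde\kappa(t,x),z)\dd z .
\]
The function $\Phi(k,\cdot)$ vanishes outside $\I=\{z:\ell+|z|<k^4\}$. On $\I$ we have $|\Phi_z|=\phi/(4(\ell+|z|))$ and $|\Phi_k|=\ell^{1/4}k^{-2}$. Since $\tilde R$ is bounded in $L^2$ and $\kappa$ is bounded,
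\begin{equation}\label{eq:Psi}
\int_\I|\tilde R(t,x+z)|\big(\phi+|\Phi_k|\big)\dd z\lesssim\ell^{1/4},\qquad|\Psi|\lesssim\ell^{1/4}.
\end{equation}
Furthermore, $|\Psi_x|\lesssim|\tilde R|*|\phi'|+\ell^{1/4}|\tilde w_x|$, so $\Psi_x(t)$ is bounded in $L^2$.

Fix $(t,x)$, put $k=\tilde\kappa(t,x)$, and suppress $t$. Under integral signs, functions are evaluated at $x+z$ unless indicated otherwise. By \eqref{eq:m1},
\begin{equation}\label{eq:DPsi}
D_-\Psi=\int[G]\Phi\dd z+\int\big((\tilde c-s_-(x))\tilde R+O(\vt)\big)\Phi_z\dd z-D_-\tilde\kappa(x)\int\tilde R\,\Phi_k\dd z .
\end{equation}
Set
\[
M_\mu=\int_\I\tilde\mu\phi\dd z,\qquad M_\nu=\int_\I\tilde\nu\phi\dd z,\qquad M=\int_\R\tilde E\phi\dd z.
\]
We have $|k|\phi\le\ell^{1/4}$ outside $\I$, and $m(x)\le\int_{-4\delta}^{4\delta}\tilde E\dd z$. Therefore
\begin{equation}\label{eq:M}
|k|M\le|k|(M_\mu+M_\nu)+C\ell^{1/4},\qquad m(x)\le2M,\qquad\int m\phi\dd z\le16\delta M .
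\end{equation}

We begin with the first term in \eqref{eq:DPsi}. By \eqref{eq:G} and the H\"older continuity of $w_h$,
\[
[G]=k[\mu-2RS+\nu]+O\big(\sqrt{\ell+|z|}\,[E]\big).
\]
On $\I$ we have $k\Phi=|k|\phi-\ell^{1/4}$ and $\phi\sqrt{\ell+|z|}\lesssim\ell^{1/4}$. Using $2|RS|\le\mu/30+30\nu$ and \eqref{eq:moll}, we get
\begin{equation}\label{eq:n1}
\int[G]\Phi\dd z\ge\tfrac{29}{30}|k|M_\mu-C(M_\nu+\ell^{1/4}+\zeta).
\end{equation}

The second term in \eqref{eq:DPsi} is of the same order as the first, so its constant matters. Let $g(z)=|\int_0^z|\tilde R-\tilde S|(x+y)\dd y|$. Taylor's formula gives $|\tilde c(x+z)-\tilde c(x)|\le2|k|g(z)+C|z|$. For $L>0$, integration by parts gives
\[
\int_0^Lg^2(\ell+z)^{-9/4}\dd z\le\frac85\int_0^Lgg'(\ell+z)^{-5/4}\dd z,
\]
and likewise for negative $z$. By the Cauchy--Schwarz inequality we obtain the Hardy inequality
\[
\Big(\int_\I\frac{g^2\phi}{(\ell+|z|)^2}\dd z\Big)^{1/2}\le\frac85\Big(\int_\I(g')^2\phi\dd z\Big)^{1/2}\le\frac85\big(\sqrt{M_\mu}+\sqrt{M_\nu}\big).
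\]
With \eqref{eq:Psi} it follows that
\begin{equation}\label{eq:n2}
\begin{split}
\int|\tilde c-\tilde c(x)||\tilde R\Phi_z|\dd z&\le\tfrac45|k|\big(M_\mu+\sqrt{M_\mu M_\nu}\big)+C\ell^{1/4}\\
&\le\tfrac56|k|M_\mu+C(M_\nu+\ell^{1/4}).
\end{split}
\end{equation}
For the rest of the second term we may assume $\I\ne\emptyset$. Then $|k|\ge\sqrt\delta$, so $\xi(x)\lesssim|k|\sqrt{\delta M}$. Also $|\tilde\kappa(x+z)|\le|k|+C\sqrt{|z|}\lesssim|k|$ on $\I$. Since $\int|\tilde R\Phi_z|\dd z\lesssim\sqrt{M/\ell}$ and $\int|\Phi_z|\dd z\le2$, \eqref{eq:favre} and \eqref{eq:M} give
\begin{equation}\label{eq:n3}
\int\big(|\tilde c(x)-s_-(x)||\tilde R|+\vt\big)|\Phi_z|\dd z\lesssim\Lambda^{-1/2}|k|M+\zeta .
\end{equation}

By \eqref{eq:m1} and \eqref{eq:Psi}, the last term in \eqref{eq:DPsi} is $O(\ell^{1/4}(1+\tilde\nu(x)+\zeta))$. Combining this with \eqref{eq:M}--\eqref{eq:n3}, we find
\[
D_-\Psi\ge\big(\tfrac2{15}-C\Lambda^{-1/2}\big)|k|M-C\big(M_\nu+\zeta+\ell^{1/4}(1+\tilde\nu(x)+\zeta)\big).
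\]
Now fix $\Lambda$ so that the first bracket is at least $\frac1{10}$. Then $\ell^{1/4}\lesssim\eta$, and
\begin{equation}\label{eq:lyap}
|\tilde\kappa|m\le20D_-\Psi+C\zeta+C\eta\tilde\nu+C\eta\int_{|z|\le C}\tilde\nu(t,x+z)|z|^{-1/4}\dd z .
\end{equation}

Integrate \eqref{eq:lyap} along a left-moving characteristic $\gamma$, and apply \eqref{eq:m3} to the curves $\gamma+z$. By \eqref{eq:zeta} and \eqref{eq:Psi} this proves the first claim for $\gamma$. Right-moving characteristics follow by reflection.

For the second claim, multiply \eqref{eq:lyap} by $\tilde\mu$ and integrate over $[0,T]\times\R$. By \eqref{eq:m2},
\[
\iint\tilde\mu D_-\Psi\dd x\dd t=\int\tilde\mu\Psi\dd x\Big|_0^T+\iint\big(\eps_-\Psi_x-[H]\Psi\big)\dd x\dd t=O(\eta).
\]
The other terms are $O(\eta)$ by \eqref{eq:zeta} and \eqref{eq:m3}. Adding the mirror image, we get $\iint\tilde E|\tilde\kappa|m\dd x\dd t\lesssim\eta$. Finally, $[E]\le2\tilde E$, and $\vt_j\lesssim|\tilde\kappa|m+\eta$ for the cells that contribute to $[E](t,x)$. As $T$ is arbitrary, the claim follows.
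\end{proof}

Let $V(w)=\int_0^w\sigma(s)^{-1/2}\dd s$, and define the bounded Lipschitz function $Q$ by $Q(V(w))=\kappa(w)\sigma(w)^{-1/2}$. Set
\[
v=V(\tilde w),\qquad J=\omega_\delta*F_h .
\]
Then $J_x=\tilde E$, and \eqref{eq:m2} gives
\begin{equation}\label{eq:DJ}
D_+J=(s_++s_-)\tilde\mu+O(\zeta),\qquad D_-J=-(s_++s_-)\tilde\nu+O(\zeta).
\end{equation}
The \emph{numerical momentum} is the grid function $\mu/\sigma(\hat w)$ minus its mirror image. Let $K_h(x)$ be the integral over $(-\infty,x)$ of its mollification at $t=0$.

\begin{lemma}\label{lem:tri}
Let $0\le b-a\le2c_1T+1$. Let $\gamma_+$ be the right-moving characteristic from $(0,a)$ and $\gamma_-$ the left-moving one from $(0,b)$, both followed until they meet at $(t_*,x_*)$. Let $\triangle$ be the region which they enclose with the $x$-axis. Then
\begin{gather}
\int_{\gamma_\pm}\frac{\mathrm dx}{\tilde c}=\pm t_*+O(\eta),\label{eq:t1}\\
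\int_{\gamma_+}\frac{\mathrm dJ}{\tilde c}+\int_{\gamma_-}\frac{\mathrm dJ}{\tilde c}=K_h(b)-K_h(a)+O(\eta),\label{eq:t2}\\
2v(t_*,x_*)=2v(0,a)+\int_a^b\frac{R_0\dd x}{\sqrt{c(u_0)}}-\iint_\triangle Q(v)J_x\dd x\dd t+O(\eta).\label{eq:t3}
\end{gather}
\end{lemma}

\begin{proof}
We have $t_*\le(2c_1T+1)/(2c_0)$, and we use the preceding lemmas up to this time. Formula \eqref{eq:t1} follows from \eqref{eq:favre}.

Let $\rho=f\Theta$ be as in Lemma~\ref{lem:laws}. Integration of $\tilde\rho_t=\A_x+[B]$ over $\triangle$ gives
\begin{equation}\label{eq:green}
\int_{\gamma_+}(\A+s_+\tilde\rho)\dd t-\int_{\gamma_-}(\A-s_-\tilde\rho)\dd t=\int_a^b\tilde\rho(0,x)\dd x+\iint_\triangle[B]\dd x\dd t .
\end{equation}
By \eqref{eq:c2}, $\Theta^{n+1}_{j-1}=\Theta_j+O(h\delta^{-1/2}+h\nu_j^*)$. With \eqref{eq:moll} we get
\[
\A\pm s_\pm\tilde\rho=[(\sigma^-\pm s_\pm)\Theta f]+O(\zeta),
\]
where $s_\pm=s_\pm(t,x)$ is treated as a constant inside the bracket. We claim that
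\begin{equation}\label{eq:flux}
\A-s_-\tilde\rho=O(\vt),\qquad\A+s_+\tilde\rho=\begin{cases}2D_+v+O(\vt),&f=R,\\ \tilde c^{-1}D_+J+O(\sqrt\delta\,\tilde\mu+\zeta),&f=\mu.\end{cases}
\end{equation}
For $f=R$, the first bound follows from \eqref{eq:xi}, \eqref{eq:xi2}, and \eqref{eq:favre}. For $f=\mu$, the same formulas give
\[
[(\sigma^--s_-)\Theta\mu]=\tilde c^{-1}(s_--\tilde c)+O(\xi^2[E])=O(\vt).
\]
Moreover, $\A+s_+\tilde\rho=2\tilde c^{1-\alpha}\tilde f+O(\xi[|f|]+\zeta)$. Comparison with \eqref{eq:m1} and \eqref{eq:DJ} completes the proof of \eqref{eq:flux}.

By Lemma~\ref{lem:nc} and the mirror image of \eqref{eq:m3}, the errors in \eqref{eq:flux} contribute $O(\eta)$ to \eqref{eq:green}. So do the errors $e_j$ in $B_j$, by Lemmas~\ref{lem:bony} and~\ref{lem:nc} and the bound $h\sum_jm_j\lesssim\delta$.

For $f=R$, the main part of $[B]$ is $-Q(v)\tilde E+O(\sqrt\delta\tilde E+\zeta)$. The integral over $[a,b]$ differs from that in \eqref{eq:t3} by $O(\sqrt\delta)$, since $\Theta^0_j=c(u_0)^{-1/2}+O(\sqrt\delta)$ on $I_j$ and $R_0\in L^2$. This proves \eqref{eq:t3}. For $f=\mu$, the main part of $B$ is its own mirror image. Subtracting from \eqref{eq:green} its mirror image therefore gives \eqref{eq:t2}.
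\end{proof}

\subsection{Convergence of the numerical solutions}\label{sec:conv}
We first recall the conservative solution. Let $\Gamma_0$ be the curve in the $(X,Y)$-plane given by
\[
X_0(x)=x+\int_{-\infty}^xR_0^2\dd y,\qquad Y_0(x)=-x-\int_{-\infty}^xS_0^2\dd y .
\]
By \cite[Theorem 4]{BZ}, the system
\begin{equation}\label{eq:BZ}
\begin{gathered}
\partial_Y\theta_1=\frac{c'}{8c^2}(\cos\theta_2-\cos\theta_1)p_2,\qquad\partial_X\theta_2=\frac{c'}{8c^2}(\cos\theta_1-\cos\theta_2)p_1,\\
\partial_Yp_1=-\partial_Xp_2=\frac{c'}{8c^2}(\sin\theta_2-\sin\theta_1)p_1p_2,\\
U_X=\frac{p_1\sin\theta_1}{4c},\qquad U_Y=\frac{p_2\sin\theta_2}{4c},
\end{gathered}
\end{equation}
where $c=c(U)$, has a unique solution on $\R^2$ with $U=u_0$, $\theta_1=2\arctan R_0$, $\theta_2=2\arctan S_0$, and $p_1=p_2=1$ on $\Gamma_0$. The functions $p_1,p_2$ are positive and locally bounded. The equations
\begin{equation}\label{eq:txJK}
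\begin{aligned}
\bar x_X&=c\bar t_X=\tfrac14p_1(1+\cos\theta_1),&-\bar x_Y&=c\bar t_Y=\tfrac14p_2(1+\cos\theta_2),\\
\bar J_X&=c\bar K_X=\tfrac12p_1(1-\cos\theta_1),&-\bar J_Y&=c\bar K_Y=\tfrac12p_2(1-\cos\theta_2)
\end{aligned}
\end{equation}
are compatible, see \cite[Sections 3 and 4]{BZ} and, for the potentials $\bar J,\bar K$, also \cite{HR}. We solve them with
\[
\bar t=0,\quad\bar x=x,\quad\bar J=\int_{-\infty}^x(R_0^2+S_0^2)\dd y,\quad\bar K=\int_{-\infty}^x\frac{R_0^2-S_0^2}{c(u_0)}\dd y\qquad\text{on }\Gamma_0 .
\]
The map $(\bar t,\bar x)$ is onto $\R^2$, and the \emph{conservative solution} of \cite{BZ} is defined by $u(\bar t,\bar x)=U$. Its energy measure at time $t$ is the image under $\bar x$ of $\mathrm d\bar J$ along a level curve $\bar t=t$. In our normalization this measure has mass $F_\infty$ and absolutely continuous part $(R^2+S^2)\dd x$. If $F(t,\cdot)$ denotes its distribution function, then
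\begin{equation}\label{eq:F}
F(\bar t,\bar x-)\le\bar J\le F(\bar t,\bar x+).
\end{equation}

Let $\bar a=Y_0^{-1}(Y)$ and $\bar b=X_0^{-1}(X)$. The point $P=(X,Y)$ is joined to $\Gamma_0$ by a horizontal segment, which meets $\Gamma_0$ at $x=\bar a$, and by a vertical one, which meets it at $x=\bar b$. Both have length at most $|\bar b-\bar a|+F_\infty$. Let $\triangle_0(P)$ be the region which they enclose with $\Gamma_0$. By \eqref{eq:txJK}, $\bar t$ has the sign of $\bar b-\bar a$, and
\begin{equation}\label{eq:tab}
2c_0|\bar t|\le|\bar b-\bar a|\le2c_1|\bar t| .
\end{equation}
The form $p_1\dd X-p_2\dd Y$ is closed, so the integrals of $p_1$ over the horizontal segment and of $p_2$ over the vertical one add up to the sum of the two lengths. As in \cite{BZ}, \eqref{eq:BZ} then gives $p_1,p_2\le\exp(C(|\bar b-\bar a|+F_\infty))$. Hence, where $|\bar b-\bar a|\lesssim1$, the gradients of $U,\bar t,\bar x,\bar J,\bar K$ are $O(1)$.

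Put $\bar v=V(W(U))$, $\bar c=c(U)$, and $\{f,g\}=f_Yg_X-f_Xg_Y$. Then $\bar v_X=p_1\sin\theta_1/(4\sqrt c)$, and \eqref{eq:BZ} gives
\[
2\bar v_{XY}=\frac{c'}{16c^{5/2}}(\cos\theta_1\cos\theta_2-1)p_1p_2=-Q(\bar v)\{\bar t,\bar J\}.
\]
Integrating twice, we obtain
\begin{equation}\label{eq:dal}
2\bar v(P)=2V(W(u_0(\bar a)))+\int_{\bar a}^{\bar b}\frac{R_0\dd x}{\sqrt{c(u_0)}}-\iint_{\triangle_0(P)}Q(\bar v)\{\bar t,\bar J\}\dd X\dd Y .
\end{equation}

Next we transfer the numerical solution to the $(X,Y)$-plane. Define $a=a(Y)$ and $b=b(X)$ by
\begin{equation}\label{eq:ab}
X=b+\int_{-\infty}^b\tilde\mu(0,y)\dd y,\qquad Y=-a-\int_{-\infty}^a\tilde\nu(0,y)\dd y .
\end{equation}
Averaging and mollification move mass by at most $2\delta$, so $|a-\bar a|\le2\delta$ and $|b-\bar b|\le2\delta$. Let
\[
\Gamma=\{a=b\},\qquad\Omega=\{0\le b-a\le2c_1T+1\},\qquad\Sigma=\{|\bar b-\bar a|\le4\delta\}.
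\]
The set $\Sigma$ contains the decreasing curves $\Gamma$ and $\Gamma_0$ and everything between them.

To $P\in\Omega$ we assign the meeting point $(t_*,x_*)$ of Lemma~\ref{lem:tri}. For fixed $h$ this map is bi-Lipschitz, because the two families of characteristics are transversal. In this way $Z=(t,x,J,v)$ becomes a Lipschitz function on $\Omega$ with $t_X,t_Y\ge0$, and we compare it with $\bar Z=(\bar t,\bar x,\bar J,\bar v)$. The curves $\gamma_+$ and $\gamma_-$ become the horizontal and the vertical segment from $\Gamma$ to $P$, and $\triangle$ becomes the closed region $\triangle(P)$ which they enclose with $\Gamma$. The measure $J_x\dd x\dd t$ becomes $\{t,J\}\dd X\dd Y$. In particular $\{t,J\}\ge0$.

\begin{lemma}\label{lem:init}
On $\Sigma$ we have
\begin{equation}\label{eq:Sigma}
\begin{gathered}
\bar t=O(\delta),\qquad\bar x=\bar a+O(\delta),\qquad U=u_0(\bar a)+O(\sqrt\delta),\\
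\bar J=\int_{-\infty}^{\bar b}R_0^2\dd y+\int_{-\infty}^{\bar a}S_0^2\dd y+O(\sqrt\delta).
\end{gathered}
\end{equation}
On $\Gamma$ we have $|Z-\bar Z|\lesssim\eta$. For $P\in\Omega$, the identities \eqref{eq:t1}--\eqref{eq:t3}, written in the $(X,Y)$-plane, also hold with $\bar Z$ and $\bar c$ in place of $Z$ and $\tilde c$.
\end{lemma}

\begin{proof}
The first three estimates follow from \eqref{eq:txJK}, \eqref{eq:tab}, and $U_X^2\lesssim\bar t_X$. Fix $P\in\Sigma$ and let $c_*=c(u_0(\bar a))$. The two segments from $P$ to $\Gamma_0$ lie in $\Sigma$, and $\bar c=c_*+O(\sqrt\delta)$ on them. By \eqref{eq:txJK}, $\bar J-c_*\bar K$ varies by $O(\sqrt\delta)$ on the horizontal segment, and so does $\bar J+c_*\bar K$ on the vertical one. Solving for $\bar J(P)$ and $\bar K(P)$ gives the last estimate in \eqref{eq:Sigma} and
\begin{equation}\label{eq:K}
\bar K=\int_{-\infty}^{\bar b}\frac{R_0^2}{c(u_0)}\dd y-\int_{-\infty}^{\bar a}\frac{S_0^2}{c(u_0)}\dd y+O(\sqrt\delta).
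\end{equation}

On $\Gamma$ we have $(t,x)=(0,a)$, and $|Z-\bar Z|\lesssim\sqrt\delta$ by \eqref{eq:ab} and \eqref{eq:Sigma}. We claim that also $\bar K=K_h(a)+O(\sqrt\delta)$ there. Indeed, $\int_{-\infty}^a\tilde\mu(0,y)\dd y=\int\chi R_0^2\dd y$ for a function $0\le\chi\le1$ that equals $1$ to the left of $a-2\delta$ and $0$ to the right of $a+2\delta$. The contribution of $\mu$ to $K_h(a)$ is $\int\chi R_0^2/c(u_0)\dd y+O(\sqrt\delta)$. It differs from the first integral in \eqref{eq:K} by
\[
c_*^{-1}\int(\chi-\mathbf 1_{y<\bar b})R_0^2\dd y+O(\sqrt\delta)=c_*^{-1}(\bar b-a)+O(\sqrt\delta)=O(\sqrt\delta).
\]
The contribution of $\nu$ is treated in the same way.

Now \eqref{eq:t1} and \eqref{eq:t2} for $\bar Z$ follow by integrating \eqref{eq:txJK} along $\gamma_\pm$. To deduce \eqref{eq:t3} from \eqref{eq:dal}, we replace $\bar a,\bar b$ by $a,b$ at a cost $O(\sqrt\delta)$, and $\triangle_0(P)$ by $\triangle(P)$. The symmetric difference of these regions is a subset of $\Sigma$ of diameter $O(1)$. On it $|\{\bar t,\bar J\}|\lesssim\bar t_X+\bar t_Y$. Since $\bar t$ is monotone in each variable and $O(\delta)$ on $\Sigma$, the error is $O(\delta)$.
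\end{proof}

We have no useful pointwise bounds on the derivatives of $Z$. The following stability argument uses instead that $t$, $x$, and $J$ are almost monotone along the coordinate lines.

\begin{lemma}\label{lem:stab}
We have $|Z-\bar Z|\lesssim\eta$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $\psi=e^{\beta(X+Y)}$, with $\beta\ge1$ to be chosen. In this proof $C$ is independent of $\beta$, while $C_\beta$ may depend on it. Note that $|X+Y|\le C$ on $\Omega$ and that $\triangle(P)$ has diameter at most $C$. Set
\[
\eps=\eps(P)=\max_{\triangle(P)}|Z-\bar Z|/\psi,
\]
and assume for now that $\eps\le1$. Call a quantity \emph{small} if it is bounded in modulus by
\[
C\beta^{-1}\eps\psi(P)+C_\beta(\eta+\eps^2).
\]
We show that $(Z-\bar Z)(P)$ is small.

Let $L\subset\triangle(P)$ be a segment parallel to an axis, with length element $\mathrm ds$, and let $f\in\{t,x,J\}$. The segment corresponds to a piece of a numerical characteristic. So $t$ and $x$ are monotone on $L$, and by \eqref{eq:DJ} and \eqref{eq:zeta}, $J$ is monotone up to a function of total variation $O(\eta)$. Write $f=\bar f+(f-\bar f)$ and integrate by parts in the second term. This gives
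\[
\int_L\psi\,|\mathrm df|\le\Big|\int_L\psi\dd f\Big|+C_\beta\eta\le C\beta^{-1}\psi(P)+C_\beta(\eps+\eta).
\]
Multiplying by $\eps$, and then using Fubini's theorem, we see that
\begin{equation}\label{eq:small}
\int_L|Z-\bar Z|\,(|\mathrm df|+\mathrm ds)\quad\text{and}\quad\iint_{\triangle(P)}|Z-\bar Z|(1+t_X+t_Y)\dd X\dd Y\quad\text{are small.}
\end{equation}

For $f\in\{x,J\}$ we have
\[
\int_{\gamma_\pm}\Big(\frac{\mathrm df}{\tilde c}-\frac{\mathrm d\bar f}{\bar c}\Big)=\frac{f-\bar f}{\bar c}\Big|_{\partial\gamma_\pm}+\int_{\gamma_\pm}\Big(\frac1{\tilde c}-\frac1{\bar c}\Big)\dd f-\int_{\gamma_\pm}(f-\bar f)\dd\Big(\frac1{\bar c}\Big).
\]
Since $|\tilde c-\bar c|\le C|v-\bar v|$, the last two integrals are small by \eqref{eq:small}. The boundary term on $\Gamma$ is $O(\eta)$. By Lemmas~\ref{lem:tri} and~\ref{lem:init}, the sum of the left-hand sides over the two signs is $O(\eta)$. Hence $(x-\bar x)(P)$ and $(J-\bar J)(P)$ are small. By \eqref{eq:t1}, so is $(t-\bar t)(P)$.

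It remains to treat $v$. Let $\varphi$ be Lipschitz continuous. Write $\{t,J\}-\{\bar t,\bar J\}=\{t,J-\bar J\}+\{t-\bar t,\bar J\}$ and use Stokes' theorem to move the derivatives off the differences. The boundary terms are the integrals of $\varphi(J-\bar J)\dd t$ and $\varphi(t-\bar t)\dd\bar J$, and the interior terms are those of $(J-\bar J)\{\varphi,t\}$ and $(t-\bar t)\{\varphi,\bar J\}$. On $\Gamma$ we have $\mathrm dt=0$ and $t-\bar t=O(\eta)$, and $\Gamma\cap\triangle(P)$ has length at most $C$. By \eqref{eq:small},
\begin{equation}\label{eq:stokes}
\iint_{\triangle(P)}\varphi\big(\{t,J\}-\{\bar t,\bar J\}\big)\dd X\dd Y\quad\text{is $\|\varphi\|_{W^{1,\infty}}$ times a small quantity.}
\end{equation}
Subtract the two versions of \eqref{eq:t3} and apply \eqref{eq:stokes} with $\varphi=Q(\bar v)$. Up to a small quantity, $2|v-\bar v|(P)$ is at most
\begin{align*}
\iint_{\triangle(P)}|Q(v)-Q(\bar v)|\{t,J\}\dd X\dd Y&\le C\eps\iint_{\triangle(P)}\psi\{t,J\}\dd X\dd Y\\
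&\le C\eps\iint_{\triangle(P)}\psi\{\bar t,\bar J\}\dd X\dd Y+C_\beta(\eta+\eps^2).
\end{align*}
Here we used $\{t,J\}\ge0$, and then \eqref{eq:stokes} with $\varphi=\psi$. The last integral is at most $C\beta^{-2}\psi(P)$, so $(v-\bar v)(P)$ is small.

Apply this result at every $P'\in\triangle(P)$, where $\eps(P')\le\eps(P)$. We get $\eps\le C\beta^{-1}\eps+C_\beta(\eta+\eps^2)$. With $\beta=2C$,
\[
\eps(P)\le C'\big(\eta+\eps(P)^2\big)\qquad\text{whenever }\eps(P)\le1 .
\]
The function $\eps$ is continuous along horizontal segments starting on $\Gamma$, and it is $O(\eta)$ on $\Gamma$. For small $\eta$ it can therefore never exceed $2C'\eta$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ass} and \eqref{eq:cfl}, and let $T>0$. Let $u$ be the conservative solution of \eqref{eq:nvw} and $F$ its cumulative energy. There are $h_0>0$ and $C$, depending only on $c$, $\lambda$, $T$, and an upper bound for $F_\infty$, such that for $h\le h_0$ the scheme in Definition~\ref{def:scheme} is well defined and
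\begin{align*}
\|u_h(t)-u(t)\|_{L^2(I)}+\|F_h(t)-F(t)\|_{L^1(I)}&\le Ch^{1/9},\\
\|u_h(t)-u(t)\|_{L^\infty(\R)}&\le Ch^{1/18}
\end{align*}
for all $t\in[0,T]$ and all intervals $I$ of length one.
\end{theorem}

\begin{proof}
Let $(\tau,y)\in[0,T]\times\R$, and choose $P$ with $(\bar t,\bar x)(P)=(\tau,y)$. We claim that there is a point $(t,x)$ with $t\ge0$ and
\[
|t-\tau|+|x-y|+|J(t,x)-\bar J(P)|+|v(t,x)-\bar v(P)|\lesssim\eta .
\]
If $P\in\Omega$, this is Lemma~\ref{lem:stab}. Otherwise \eqref{eq:tab} shows that $b<a$ and $P\in\Sigma$. In that case \eqref{eq:Sigma} and the intermediate value theorem give such a point with $t=0$ and $|x-\bar a|\le6\delta$.

The numbers $\tilde w(t,x)$ and $J(t,x)$ are averages of $w_h$ and $F_h$ over points within distance $r=C\eta$ of $(\tau,y)$. Lemma~\ref{lem:basic} and \eqref{eq:F} therefore give
\[
|u_h-u|(\tau,y)\lesssim\eta+\sqrt{\eta\M_r(\tau,y)},\qquad|F_h-F|(\tau,y)\lesssim\eta+\M_r(\tau,y),
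\]
the latter at all continuity points of $F(\tau,\cdot)$. Since $\M_r\le F_\infty$ and $\int_\R\M_r(\tau,y)\dd y\lesssim\eta$, the theorem follows.
\end{proof}

The derivatives converge strongly whenever no energy is concentrated.

\begin{corollary}\label{cor:strong}
For every $t\ge0$, $R_h(t)$ and $S_h(t)$ converge weakly in $L^2(\R)$ to $R(t)=(u_t+c(u)u_x)(t)$ and $S(t)=(u_t-c(u)u_x)(t)$ as $h\to0$. The convergence is strong if the energy measure at time $t$ is absolutely continuous. If $c'$ has no zeros, this holds for almost every $t$.
\end{corollary}

\begin{proof}
The functions $R_h,S_h$ are bounded in $L^\infty(0,T;L^2)$, and by the scheme their time derivatives are bounded in $L^\infty(0,T;H^{-1})$. Hence they are relatively compact in $C([0,T];L^2_{\mathrm{weak}})$. By Theorem~\ref{thm:main} and \eqref{eq:wt}, in which $\vt\to0$ in $L^1_{\mathrm{loc}}$, every limit $(R_*,S_*)$ satisfies $R_*-S_*=2c(u)u_x$ and $R_*+S_*=2u_t$. This holds at every time, because $t\mapsto u_t(t)$ is continuous in $L^1_{\mathrm{loc}}$ \cite[Theorem 1]{BZ}.

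If the energy measure at time $t$ is absolutely continuous, then
\[
\|R_h(t)\|_2^2+\|S_h(t)\|_2^2\le F_\infty=\|R(t)\|_2^2+\|S(t)\|_2^2,
\]
so the convergence is strong. The last claim follows from \cite[Theorem 3]{BZ}.
\end{proof}

\section{Examples}\label{sec:ex}
\noindent We close with two analytical examples. The first concerns the scope of Theorem~\ref{thm:main}, and the second limits how far its exponents can be improved.

\begin{example}[Nematic liquid crystals]
The physical wave speed, given by $c^2(u)=K_1\cos^2u+K_2\sin^2u$ with distinct $K_1,K_2>0$, satisfies \eqref{eq:ass}. It is not monotone, so it lies outside the setting of \cite{HKR}. Theorem~\ref{thm:main} applies to all its finite energy solutions, including those that blow up as in \cite{GHZ}. At a zero of $c'$, concentrated energy need not spread out at once \cite{GG,HR}. This is why Lemma~\ref{lem:nc} bounds $|\tilde\kappa|m$ and not $m$.
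\end{example}

\begin{example}[Constant wave speed]
Let $c=1$, and for $d\ge h$ take
\[
u_0(x)=\sqrt d\,(1-|x|/d)_+,\qquad u_1=-u_0' .
\]
Then $R_0=0$, $F_\infty=8$, and $u(t,x)=u_0(x-t)$. The scheme gives $R^n=0$ and
\[
w^{n+1}_{j+1/2}=(1-\lambda)w^n_{j+1/2}+\lambda w^n_{j-1/2}.
\]
Thus $w^n$ is the convolution of $w^0$ with binomial weights of size $O(n^{-1/2})$, and $|u_h(1,\cdot)|\le Ch^{-1/2}d^{3/2}$. For $d=\sqrt h/(4C)$ this is at most $\sqrt d/4$, whereas $u(1,\cdot)\ge\sqrt d/2$ on an interval of length $d$. The error is therefore at least of order $h^{1/2}$ in $L^2$ and $h^{1/4}$ in $L^\infty$.
\end{example}

The best exponent in $L^2$ that holds in the generality of Theorem~\ref{thm:main} thus lies between $1/9$ and $1/2$. We do not know its value.

\begin{thebibliography}{99}

\bibitem{AK}
P. Aursand and U. Koley, High-order energy stable numerical schemes for a nonlinear variational wave equation modeling nematic liquid crystals in two dimensions, Int. J. Numer. Anal. Model., 14, 20--47 (2017).

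\bibitem{Bo}
J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace, Journ\'ees \'Equations aux d\'eriv\'ees partielles, Exp. No. 16 (1987).

\bibitem{BCZ}
A. Bressan, G. Chen, and Q. Zhang, Unique conservative solutions to a variational wave equation, Arch. Ration. Mech. Anal., 217, 1069--1101 (2015).

\bibitem{BZ}
A. Bressan and Y. Zheng, Conservative solutions to a nonlinear variational wave equation, Comm. Math. Phys., 266, 471--497 (2006). Numbering as in arXiv:math/0502058.

\bibitem{C}
T. Christiansen, On the convergence rate of a numerical method for the Hunter--Saxton equation, arXiv:2409.18903 (2024).

\bibitem{CG}
T. Christiansen and K. Grunert, Rate of convergence for numerical $\alpha$-dissipative solutions of the Hunter--Saxton equation, arXiv:2411.07712 (2024).

\bibitem{GG}
S. T. Galtung and K. Grunert, Wave breaking for the nonlinear variational wave equation, arXiv:2502.19889 (2025).

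\bibitem{GHZ}
R. T. Glassey, J. K. Hunter, and Y. Zheng, Singularities of a variational wave equation, J. Differential Equations, 129, 49--78 (1996).

\bibitem{Gl}
J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, Comm. Pure Appl. Math., 18, 697--715 (1965).

\bibitem{GNS}
K. Grunert, A. Nordli, and S. Solem, Numerical conservative solutions of the Hunter--Saxton equation, arXiv:2005.03882 (2020).

\bibitem{GR}
K. Grunert and A. Reigstad, A regularized system for the nonlinear variational wave equation, arXiv:2008.13003 (2020).

\bibitem{HKR}
H. Holden, K. H. Karlsen, and N. H. Risebro, A convergent finite-difference method for a nonlinear variational wave equation, IMA J. Numer. Anal., 29, 539--572 (2009).

\bibitem{HR}
H. Holden and X. Raynaud, Global semigroup of conservative solutions of the nonlinear variational wave equation, Arch. Ration. Mech. Anal., 201, 871--964 (2011).

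\bibitem{HS}
J. K. Hunter and R. Saxton, Dynamics of director fields, SIAM J. Appl. Math., 51, 1498--1521 (1991).

\bibitem{Sa}
R. Saxton, Dynamic instability of the liquid crystal director, in W. B. Lindquist (ed.), Current Progress in Hyperbolic Systems, Contemp. Math., 100, 325--330 (1989).

\bibitem{YL}
N. Yi and H. Liu, An energy conserving local discontinuous Galerkin method for a nonlinear variational wave equation, Commun. Comput. Phys., 23, 747--772 (2018).

\end{thebibliography}
\end{document}
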